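# All linear degree bounds for the matching number of graphs of bounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haxell and Scott determined all lower bounds for the matching number of a connected subcubic graph that are linear in the numbers of vertices of each degree. The valid coefficient vectors form a polyhedron with six facets. We solve this problem for every maximum degree Δ and list the facets exactly. There are 6, 17, 37, 67, … of them for Δ = 3, 4, 5, 6, …, and asymptotically Δ³/4. We also determine the polyhedron for r-edge-connected and r-connected graphs, for every r. Finally, we determine, up to an additive constant, the least matching number of a connected graph with a given bounded degree sequence.

## 1. Introduction

Graphs are finite and simple. Write $\nu(G)$ for the matching number and $n_d(G)$ for the number of vertices of degree $d$. Fix $\Delta\ge3$ and $1\le r\le\Delta$. For a real vector $x=(x_r,\dots,x_\Delta)$, put $x(G)=\sum_d x_dn_d(G)$.

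Let $L(\Delta,r)$ be the set of $x$ for which there is a constant $K$ such that
$$\nu(G)\ge x(G)-K$$
for every $r$-edge-connected graph $G$ with at least two vertices and maximum degree at most $\Delta$. The case of connected graphs is $L_\Delta=L(\Delta,1)$.

### Previous results

Haxell and Scott [5], extending Biedl et al. [1], proved that $L_3$ is defined by
$$\begin{gathered}2x_2\le1,\qquad 3x_2+2x_3\le2,\qquad x_1+x_2+x_3\le1,\\ 3x_1+3x_3\le2,\qquad x_2+6x_3\le3,\qquad 9x_3\le4.\end{gathered}\tag{1}$$
They also showed that $K=1$ suffices when $x_3\ge0$.

For larger $\Delta$, the strongest results I know treat only one or two parameters.

- Sharp bounds for regular graphs are due to Henning and Yeo [6] and to O and West [9, 10]. The paper [10] covers every edge-connectivity.
- Henning and Yeo [7] determined all valid bounds $\gamma|V|+\beta|E|-K$ for connected graphs. This is the two-dimensional section $x_d=\gamma+\beta d/2$ of $L_\Delta$.
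- In [8] they found sharp bounds in terms of order and size for $r$-edge-connected graphs.

For a prescribed degree sequence, Bock and Rautenbach [2] determined the possible matching numbers of trees and of bipartite graphs. Erdős, Kharel, Mezei and Toroczkai [4] gave lower bounds for general graphs.

We determine the whole of $L(\Delta,r)$, for all $\Delta$ and $r$.

### New results

A **piece** $Q$ is a connected graph of odd order $|Q|$ together with $j(Q)$ half-edges, called **stubs**, attached to its vertices. Degrees in a piece include stubs. Define
$$a(Q)=\sum_{v\in Q}x_{d(v)}-\frac{|Q|-1}{2}.$$
Let $m_d$ be the least odd integer greater than $d$. Let $j_d$ be the element of $\{r,r+1\}$ with the parity of $d$. The **basic pieces** are those in the following table whose degrees are all at most $\Delta$. In the last three rows, $d>r$ and $d\ge3$. The pieces are constructed in Section 2.

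| Piece | Condition | Degrees | Stubs |
|---|---|---|---|
| $V_j$ | $j\ge r$ | one vertex of degree $j$ | $j$ |
| $R_d$ | | $m_d$ of degree $d$ | $j_d$ |
| $M_d^\pm$ | $d-r$ odd | $m_d-1$ of degree $d$, one of degree $d\pm1$ | $r$ |
| $W_d$ | $d$ even | $d+1-r$ of degree $d$, and $r$ of degree $d+1$ | $r$ |

A basic piece is a **pendant** if it has one stub, and a **link** otherwise. When $r=1$ we have $W_d=M_d^+$, and the list is as follows.

- The links are $V_j$ for $j\ge2$, with $a=x_j$, and $R_d$ for even $d\ge4$, with $a=(d+1)x_d-d/2$.
- The pendants are $V_1$, with $a=x_1$; $R_k$ for odd $k\ge3$, with $a=(k+2)x_k-(k+1)/2$; and $M_d^\pm$ for even $d\ge4$, with $a=dx_d+x_{d\pm1}-d/2$.

For $\max(2,r)\le i\le\Delta$, a link $Q$ with $j$ stubs, and a pendant $P$, consider the inequalities
$$\begin{aligned}
\mathrm I(i,Q):&\qquad jx_i+i\,a(Q)\le j,\\
\mathrm{II}(i,Q,P):&\qquad (j-1)x_i+a(Q)+(ij-i-j)\,a(P)\le j-1.
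\end{aligned}$$

**Theorem 1.** Let $\Delta\ge3$ and $r=1$.

**(i)** $L_\Delta$ is the polyhedron defined by the inequalities I and II.

**(ii)** Its facets correspond bijectively to the following inequalities, where $d\ge4$ is even:

- (a) $\mathrm I(i,V_j)$, with $i\ge j+2$ or $(i,j)\in\{(2,2),(3,2)\}$;
- (b) $\mathrm I(i,R_d)$, with $i=d$ or $i\ge d+2$;
- (c) $\mathrm{II}(i,V_j,V_1)$ with $i\ge\max(3,j)$, and $\mathrm{II}(i,R_d,V_1)$ with $i\ge d$;
- (d) $\mathrm{II}(i,V_j,P)$, where $P\ne V_1$ and all degrees of $P$ lie in $[j,i]$;
- (e) $\mathrm{II}(i,R_d,M_d^-)$ with $i\ge d$, and $\mathrm{II}(i,R_d,M_d^+)$ with $i\ge d+1$.

**(iii)** If $x\in L_\Delta$ and $x_\Delta\ge0$, then $K=\max\{1/(\Delta-2),\,2/\Delta\}$ suffices. This uniform constant is best possible whenever $4\mid\Delta$.

For $\Delta=3$ this gives exactly (1) and $K=1$. The facets of $L_4$ are (1) together with
$$\begin{gathered}
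2x_2+x_4\le1,\qquad 11x_4\le5,\qquad 2x_1+x_2+x_4\le1,\qquad 5x_1+x_3+2x_4\le2,\\
8x_1+4x_4\le3,\qquad 2x_1+6x_4\le3,\qquad x_2+10x_3+x_4\le5,\qquad 13x_3+x_4\le6,\\
x_2+2x_3+9x_4\le5,\qquad 3x_3+11x_4\le6,\qquad 2x_3+14x_4\le7.
\end{gathered}$$

**Theorem 2.** For $2\le r\le\Delta$, the set $L(\Delta,r)$ is defined by the inequalities I, and $K=1/2$ always suffices. The set is unchanged if "$r$-edge-connected" is replaced by "$r$-connected".

We do not claim that the system in Theorem 2 is irredundant.

The last theorem shows that no bound in terms of the degree sequence, linear or not, improves on Theorem 1 by more than a constant. Let $\mathbf n=(n_1,\dots,n_\Delta)$ be the vector of degree counts of a connected graph. Let $\nu_{\min}(\mathbf n)$ be the least matching number of a connected graph with these counts.

**Theorem 3.** With an error bounded in terms of $\Delta$ alone,
$$\nu_{\min}(\mathbf n)=\max_{x\in L_\Delta}\,(x\cdot\mathbf n+2x_3)+O_\Delta(1).$$

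The term $2x_3$ keeps the linear program bounded for trees.

For example, take a connected graph with $n/2$ vertices of degree 3 and $n/2$ of degree 4. The best bound from [7] is $2n/5-O(1)$. The true minimum is $3n/7+O(1)$. Indeed, $(1,2,3,3)/7\in L_4$, while $13x_3+x_4\le6$ and $3x_3+11x_4\le6$ imply $x_3+x_4\le6/7$.

Counting over a Tutte–Berge set is the standard method in this area [1, 6, 7, 10]. Our constructions extend the examples in [5] and the "balloons" in [9]. The new ingredients are a two-parameter certificate for membership in $L(\Delta,r)$, and Lemma 5, which reduces arbitrary odd components to basic pieces.

## 2. The inequalities are necessary

### The basic pieces exist

For $0\le t\le d$ with $t\equiv d\pmod 2$, define a graph $F(d,t)$.

- If $d$ is even, delete a matching of size $t/2$ from $K_{d+1}$.
- If $d$ is odd, delete from $K_{d+2}$ the edges of a spanning forest consisting of a path on $t+2$ vertices and $(d-t)/2$ single edges.

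This graph has $m_d$ vertices. Of these, $t$ have degree $d-1$ and are called *deficient*, and the others have degree $d$.

The graph $F(d,t)$ is $(d-1)$-connected. Otherwise the deleted edges would contain a complete bipartite graph on at least three vertices (for even $d$) or at least four vertices (for odd $d$), which they do not.

The basic pieces with more than one vertex are obtained as follows.

- $R_d$ is $F(d,j_d)$ with a stub at every deficient vertex.
- $M_d^-$ is $F(d,r+1)$ with stubs at all but one of the deficient vertices.
- $M_d^+$ is $F(d,r-1)$ with stubs at all deficient vertices and at one other vertex.
- $W_d$ is $K_{d+1}$ with stubs at $r$ vertices.

Each of these is $r$-connected and has at most one stub per vertex.

### Extremal graphs

We build graphs from independent vertices, called *hubs*, and disjoint pieces, by joining every stub to a hub. Every edge of a matching meets a hub or lies inside a piece. Hence
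$$\nu(G)\le\#\text{hubs}+\sum_{\text{pieces }Q}\frac{|Q|-1}{2}.\tag{2}$$

First let $r=1$ and $N\ge2$.

For $\mathrm I(i,Q)$, take $N$ copies of $K_{i,j}$. Delete corresponding edges $v_tw_t$, one from each copy, and add the edges $v_tw_{t+1}$, with indices modulo $N$. The result is connected and bipartite. One side has $Nj$ vertices of degree $i$, which are the hubs. Replace each of the $Ni$ vertices on the other side by a copy of $Q$.

For $\mathrm{II}(i,Q,P)$, arrange $N$ units cyclically. A unit consists of a copy of $Q$ and $j-1$ hubs, each joined to one stub of that copy. Join the remaining stub to the first hub of the next unit. Then attach copies of $P$ until every hub has degree $i$. This takes $ij-i-j$ copies of $P$ per unit.

Write the inequality in question as $\mathbf v\cdot x\le b$ by moving constants to the right. In both cases (2) shows that, for every $N\ge2$, there is
$$\text{a connected graph with degree counts }N\mathbf v\text{ and }\nu\le Nb.\tag{3}$$
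Letting $N\to\infty$ shows that the inequality holds on $L_\Delta$.

Now let $r\ge2$ and $i,j\ge r$. We use Watkins's theorem [11]: the connectivity of a finite connected edge-transitive graph equals its minimum degree.

Take a large prime $p\equiv1\pmod{ij}$ and elements $\alpha,\beta\in\mathbb F_p^*$ of orders $i,j$. Let $A$ and $B$ be the groups generated by the affine maps $z\mapsto\alpha z$ and $z\mapsto1+\beta(z-1)$, and let $\Gamma=\langle A,B\rangle$. An affine map fixing 0 and 1 is the identity, so $A\cap B$ is trivial. The commutator of the two generators is a nontrivial translation, so $|\Gamma|\ge p$.

Consider the bipartite graph on the left cosets of $A$ and $B$, with edges $\{\gamma A,\gamma B\}$ for $\gamma\in\Gamma$. It is simple, connected and edge-transitive, with degrees $i$ and $j$. It is therefore $r$-connected. Replace each coset of $B$ by a copy of the link $Q$, and call the result $G$.

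The graph $G$ is $r$-connected. After fewer than $r$ vertices are deleted, each piece with more than one vertex stays connected. In the bipartite graph, each deletion destroys at most one vertex or one edge, so that graph also stays connected.

By (2),
$$x(G)-\nu(G)\ge|\Gamma|\left(\frac{x_i-1}{i}+\frac{a(Q)}{j}\right).$$
Thus $\mathrm I(i,Q)$ is necessary even for $r$-connected graphs.

## 3. Certificates

A **certificate** for $x$ is a pair of real numbers $(g,q)$ satisfying
$$\begin{aligned}
(C)&\qquad q\le g,\ \text{ with equality if }r\ge2,\\
(H_i)&\qquad x_i+(i-1)g+q\le1&&\text{for }\max(2,r)\le i\le\Delta,\\
(Q)&\qquad a(Q)\le g+(j(Q)-1)q&&\text{for every basic piece }Q.
\end{aligned}$$
It is **normalized** if $g+q\ge1/\Delta$ and, when $r=1$, also $g+q\le1/2$.

Put $y_d=1/2-x_d$. For $\max(2,r)\le d\le e$, adding $(V_d)$ and $(H_e)$ gives $y_d+y_e\ge(e-2)g-(d-2)q$. Hence every certificate satisfies
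$$y_d+y_e\ge q\,|d-e|\qquad(d,e\ge\max(2,r)).\tag{4}$$
In particular $y_d\ge0$ in this range.

**Lemma 4.** A vector $x$ satisfies all inequalities I and II if and only if it has a certificate. In that case it has a normalized certificate. (For $r\ge2$ there are no inequalities II.)

*Proof.* Write $\sigma$ for the slack of an inequality, and put $c=ij-i-j\ge0$. Expanding gives
$$\begin{aligned}
\sigma(\mathrm I(i,Q))&=j\,\sigma(H_i)+i\,\sigma(Q)+c\,\sigma(C),\\
\sigma(\mathrm{II}(i,Q,P))&=(j-1)\,\sigma(H_i)+\sigma(Q)+c\,\sigma(P).
\end{aligned}\tag{5}$$
So a certificate implies I and II.

Conversely, assume I and II, and let $s=\min_i(1-x_i)/i$, with $i$ in the range of $(H_i)$. The inequalities I say that $a(Q)\le j(Q)s$ for every link. If no pendant has $a(P)>s$, then $(s,s)$ is a certificate.

Otherwise $r=1$, and we put
$$g=\max_Pa(P)>s,\qquad q=\min_i\bigl(1-x_i-(i-1)g\bigr).$$
Using the index $i$ that attains $s$, we get $q\le is-(i-1)g<g$. The conditions $(H_i)$ and the pendant conditions hold by definition. The link conditions follow from II.

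In either case some $(H_i)$ is tight. Combining it with $(V_i)$ gives $1\le i(g+q)$, so $g+q\ge1/\Delta$.

Finally, suppose $r=1$ and $g+q>1/2$. Decrease $q$ to $q'=1/2-g$. Only the link conditions need checking. For even $d$, (4) gives $a(R_d)\le1/2=g+q'$. For $j\ge2$, condition $(H_j)$ gives
$$x_j\le\tfrac12-(j-2)g\le\tfrac12+(j-2)q'=g+(j-1)q'.\qquad\square$$

## 4. The inequalities are sufficient

The idea of the next lemma is that, by (4), two degrees can both have $y<q$ only if they differ by at most one.

**Lemma 5.** Let $(g,q)$ be a normalized certificate. Every piece $Q$ with $j\ge r$ stubs and all degrees in $[\max(2,r),\Delta]$ satisfies $a(Q)\le g+(j-1)q$.

*Proof.* Let $m=|Q|$, and let $t(v)$ be the number of stubs at $v$. Put
$$w(v)=y_{d(v)}+q\,t(v),\qquad w(Q)=\sum_vw(v),\qquad T=\tfrac12-g+q.$$
The claim is equivalent to $w(Q)\ge T$. We know this for basic pieces. In particular,
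$$y_d+qd\ge T.\tag{6}$$

Suppose first that $q<0$. Then $r=1$, so $T-2q=1/2-g-q\ge0$. By (6) and connectedness,
$$w(Q)\ge mT-2q|E(Q)|\ge T+(m-1)(T-2q)\ge T.$$

Now let $q\ge0$, so all weights are nonnegative. When $r=1$ we will also use the rows $R_2$ and $M_2^+=W_2$ of the table, which are not basic. Their weights are $3y_2+2q$ and $2y_2+y_3+q$. By (4) and (6), both are at least $y_2+2q\ge T$.

Assume that $w(Q)<T$. Every degree in $Q$ exceeds $j$, and hence exceeds $r$, since a degree $d\le j$ would give $w(Q)\ge y_d+qd\ge T$.

Some vertex has weight less than $q$. Otherwise, summing over any vertex $v$ and its $d(v)-t(v)$ neighbours would give $w(Q)\ge y_{d(v)}+q\,d(v)\ge T$. A vertex of weight less than $q$ has no stub. So its degree $b$ satisfies
$$b\le m-1,\qquad y_b<q.$$
Among the degrees occurring in $Q$, choose $d$ with $y_d$ least. Then $y_d\le y_b<q$, and (4) gives $|d-b|\le1$.

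*Case 1: $d\ge m$.* Then $d=m=b+1$, so $b$ is even.

A vertex without stubs has degree $e\le b$. If $e<b$, then $y_e\ge2q-y_d>y_b$. So such a vertex has weight at least $y_b$.

A vertex with $t\ge1$ stubs has weight at least $y_d+tq\ge y_b+t(q+y_d-y_b)$. Since $q+y_d-y_b>0$, we obtain
$$w(Q)\ge(b+1)y_b+r(q+y_d-y_b)=w(W_b)\ge T.$$

*Case 2: $d<m$.* Then $m\ge m_d$. If $j\ge j_d$, then $w(Q)\ge w(R_d)\ge T$.

Otherwise $j=r$ and $d-r$ is odd. The degree sum of $Q$ has the parity of $j$, and $m$ is odd. So some degree $e$ in $Q$ has parity different from $d$.

If $e=d\pm1$, then $w(Q)\ge w(M_d^\pm)\ge T$. If $|e-d|\ge3$, then $y_e\ge3q-y_d\ge y_d+q$, and
$$w(Q)\ge m_dy_d+(r+1)q=w(R_d)\ge T.$$

Each case contradicts $w(Q)<T$. $\square$

We use the following form of the Gallai–Edmonds theorem [3, Theorem 2.2.3 and the discussion following it]. Every graph $G$ has a vertex set $S$ such that all components $D$ of $G-S$ are factor-critical and
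$$\nu(G)=|S|+\sum_D\frac{|D|-1}{2}.$$
A factor-critical graph has odd order. Unless it is a single vertex, it has minimum degree at least two.

**Lemma 6.** Let $(g,q)$ be a normalized certificate for $x$. Let $G$ be $r$-edge-connected, with at least two vertices and maximum degree at most $\Delta$. Then $x(G)-\nu(G)$ is at most $g+|q|$ if $r=1$, and at most $1/2$ if $r\ge2$.

*Proof.* Take $S$ as above.

Suppose $S=\emptyset$. Then $G$ is factor-critical. Since $x_d\le1/2$ for $d\ge2$, we have $x(G)-\nu(G)\le1/2$. If $r=1$, cut an edge of a cycle into two stubs. Lemma 5, applied to the resulting piece, gives $x(G)-\nu(G)\le g+q$.

Suppose $S\ne\emptyset$. Regard each component $D$ of $G-S$ as a piece whose stubs are its edges to $S$. It has at least $r$ stubs. Lemma 5, or $(V_j)$ for a single vertex, gives
$$a(D)\le q\,j(D)+(g-q).$$
For $v\in S$ we have
$$x_{d(v)}-1\le-g\,d(v)+(g-q).$$
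This is $(H_{d(v)})$ if $d(v)\ge2$. If $d(v)=1$, it follows from $x_1+q\le g+q\le1/2$.

Let $p$ be the number of components of $G-S$. Let $f$ count the edges leaving $S$, and $f'$ the edges inside $S$. Connectedness gives $f+f'\ge|S|+p-1$. Therefore
$$\begin{aligned}
x(G)-\nu(G)&=\sum_{v\in S}(x_{d(v)}-1)+\sum_Da(D)\\
&\le(g-q)(|S|+p-f-f')-(g+q)f'\\
&\le g-q.
\end{aligned}$$
For $r\ge2$ the last quantity is zero. $\square$

Section 2 and Lemmas 4 and 6 prove **Theorem 1(i)** and **Theorem 2**.

**Proof of Theorem 1(iii).** Take a normalized certificate. Since $x_\Delta\ge0$, condition $(H_\Delta)$ gives
$$\Delta(g+q)+(\Delta-2)(g-q)\le2.$$
As $g-q\ge0$, we get $g+q\le2/\Delta$. As $g+q\ge1/\Delta$, we get $g-q\le1/(\Delta-2)$. Now apply Lemma 6.

If $4\mid\Delta$, let $d=\Delta/2$ and $x_d=(d/2+1/d)/(d+1)\le1/2$. Set all other coordinates to zero. Then $g=q=1/\Delta$ is a certificate. Indeed, the conditions $(H_i)$ and $(V_j)$ are immediate, $a(R_d)=2/\Delta$, and every other basic piece has a vertex of coefficient zero and hence $a\le0$. For $G=K_{d+1}$ we have $x(G)-\nu(G)=2/\Delta$. $\square$

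## 5. The facets

We now prove Theorem 1(ii), so $r=1$. When $i=j=2$, inequality II is a multiple of I, and we discard it.

The **support** of an inequality is the set of certificate conditions with positive coefficient in (5). Given any certificate for $x$, an inequality is tight at $x$ exactly when all conditions in its support are tight.

### A change of variables

For $g+q>0$, put
$$\theta=\frac1{g+q},\qquad\lambda=2\theta(g-q),\qquad u_d=2\theta y_d-\frac{\lambda(d-2)}2.$$
Any $\theta>0$, $\lambda$ and $u$ determine $(x,g,q)$. Let $\beta_d=\binom d2-1$ for even $d$, and $\beta_k=(k^2-3)/2$ for odd $k$. After multiplication by $2\theta$, the certificate conditions become
$$\begin{aligned}
(C)&\quad\lambda\ge0,\\
(H_i)&\quad u_i\ge i-\theta,\\
(V_j)&\quad u_j\ge\theta-j,\\
(R_d)&\quad(d+1)u_d+\beta_d\lambda\ge\theta-2&&(d\text{ even}),\\
(R_k)&\quad(k+2)u_k+\beta_k\lambda\ge\theta-1&&(k\text{ odd}),\\
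(M_d^-)&\quad du_d+u_{d-1}+\beta_d\lambda\ge\theta-1,\\
(M_d^+)&\quad du_d+u_{d+1}+(\beta_d+1)\lambda\ge\theta-1.
\end{aligned}$$

Assume the first three lines hold. Then $u_e\ge|\theta-e|$ for $e\ge2$, and we have the following fact.

**(∗)** If $u_e\ge1$, then $(R_e)$ is strict. So is $(M_e^\pm)$, provided $(R_{e\pm1})$ holds.

To see this, note that $eu_e\ge(\theta-e)+(e-1)=\theta-1$. This makes $(R_e)$ strict and proves $(M_e^\pm)$. Equality in $(M_e^\pm)$ would force $u_{e\pm1}=\lambda=0$ and $\theta>1$, contradicting $(R_{e\pm1})$.

### The listed inequalities give distinct facets

For each listed inequality we give a feasible point at which exactly the conditions in its support are tight. It is then the only tight inequality at the corresponding $x$. So it defines a facet, and no other inequality defines the same facet.

Always set $u_i=i-\theta$. Set $u_j=\theta-j$ if $Q=V_j$, and $u_1=\theta-1$ if $P=V_1$. Take $u_e$ very large for every degree $e$ not occurring in the inequality, so that all conditions involving $u_e$ are strict. Let $\varepsilon>0$ be small. The $H$ and $V$ conditions can be read off directly. Any $R$ or $M$ condition not mentioned involves a large coordinate or is strict by (∗).

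**(a)** For $(i,j)=(2,2)$, take $\theta=2$ and $\lambda=1$. For $(3,2)$, take $\theta=5/2$ and $\lambda=0$; then $(R_3)$ has slack 1. For $i\ge j+2$, take $\theta=j+1$ and $\lambda=0$.

**(b)** Take $\lambda=0$. If $i=d$, take $u_d=(d-2)/(d+2)$ and $\theta=d-u_d$. If $i\ge d+2$, take $u_d=(d-2)/(d+1)$ and $\theta=d$. In both cases $(R_d)$ is tight.

**(c)** For $Q=V_j$, take $\theta=(i+j)/2$ and $\lambda$ large, which makes all $R$ and $M$ conditions strict.

For $Q=R_d$, take $u_d=\varepsilon$. Take $\theta=d-\varepsilon$ if $i=d$, and $\theta=d$ otherwise. Choose $\lambda$ to make $(R_d)$ tight, so that $\lambda\to2/(d+1)$ as $\varepsilon\to0$. If $i=d+1$, then $(M_d^+)$ has slack $\lambda-\varepsilon>0$.

**(d)** For $P=R_k$, take
$$(\theta,u_k)=\begin{cases}(k,\varepsilon)&\text{if }j<k<i,\\(k+\varepsilon,\varepsilon)&\text{if }j=k<i,\\(k-\varepsilon,\varepsilon)&\text{if }j<k=i,\\(k,0)&\text{if }j=k=i.\end{cases}$$
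Choose $\lambda>0$ to make $(R_k)$ tight. At $\varepsilon=0$, all other $R$ and $M$ conditions are strict by (∗). They remain strict for small $\varepsilon$.

For $P=M_d^-$, start with
$$\theta=d-\varepsilon,\quad u_d=\varepsilon,\quad u_{d-1}=1-\varepsilon,\quad\lambda=(d-2-d\varepsilon)/\beta_d.$$
Then $(M_d^-)$ is tight and $(R_d)$ has slack $2\varepsilon$. Condition $(R_{d-1})$ is strict for small $\varepsilon$. Condition $(M_d^+)$, if present, is strict because $u_{d+1}>u_{d-1}$.

For $P=M_d^+$, start with
$$\theta=d+\tfrac12,\quad u_d=u_{d+1}=\tfrac12,\quad\lambda=\frac{d-2}{d(d-1)}.$$
Then $(M_d^+)$ is tight. Each of $(R_d)$, $(R_{d+1})$ and $(M_d^-)$ has slack at least $1-\lambda>0$.

At these two starting points, the $V$ condition for the smaller degree of $P$ and the $H$ condition for the larger degree are tight. If either is outside the support, increase the corresponding coordinate of $u$ slightly, and decrease $\lambda$ to keep $(P)$ tight.

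**(e)** For $P=M_d^-$, use the point from (c) for $Q=R_d$, but with $u_1$ large and $u_{d-1}=1+\varepsilon$. Then $(M_d^-)$ is tight.

For $P=M_d^+$, put $\delta=0$ if $i=d+1$, and $\delta=\varepsilon$ otherwise. Take $\theta=d$, $u_d=\lambda+\delta$ and $u_{d+1}=1+\delta$. Choose $\lambda>0$ to make $(R_d)$ tight. Then $(M_d^+)$ is tight too.

### There are no other facets

The polyhedron $L_\Delta$ is nonempty and downward closed, so it is full-dimensional. It suffices to show that each unlisted inequality is tight only on a set of codimension at least two, or nowhere.

Take a point where the inequality is tight, and a normalized certificate for it. Tightness of $(H_i)$ gives $\theta\le i$. Tightness of $(V_j)$ with $j\ge2$ gives $j\le\theta$. By (∗), tightness of $(R_e)$ or $(M_e^\pm)$ gives $|\theta-e|<1$. Consequently:

- $i$ is at least the subscript of each piece in the inequality;
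- if $Q=V_j$ and $P\ne V_1$, then $j$ is at most the subscript of $P$;
- if $Q=R_d$ and $P\ne V_1$, then $P$ is $M_d^\pm$ or $R_{d\pm1}$.

This leaves five families of unlisted inequalities.

**1. $\mathrm I(j,V_j)$ with $j\ge3$.** Tightness gives $\theta=j$ and $u_j=\lambda=0$. This violates $(R_j)$.

**2. $\mathrm I(j+1,V_j)$ with $j\ge3$.** Here $\lambda=0$, $\theta=j+\tau$, $u_j=\tau$ and $u_{j+1}=1-\tau$ for some $\tau$.

If $j$ is even, $(R_j)$ and $(R_{j+1})$ give $1-2/j\le\tau\le4/(j+4)$. If $j$ is odd, $(R_j)$ and $(M_{j+1}^-)$ give $(j-1)/(j+1)\le\tau\le2/(j+1)$. Hence $j\in\{3,4\}$ and $\tau=1/2$. This fixes both $x_j$ and $x_{j+1}$.

**3. $\mathrm I(d+1,R_d)$ and $\mathrm{II}(d,Q,M_d^+)$.** We have the identity
$$\sigma(M_d^+)+\sigma(H_d)=\sigma(R_d)+\sigma(H_{d+1})+\sigma(C).$$
Tightness of either inequality makes all five slacks zero. Then $\mathrm I(d,R_d)$ and $\mathrm I(d+1,R_d)$ are both tight. This fixes $x_d$ and $x_{d+1}$.

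**4. $\mathrm{II}(i,V_d,M_d^-)$ with $i\ge d$.** We have the identity
$$\sigma(M_d^-)+\sigma(V_d)=\sigma(R_d)+\sigma(V_{d-1}).$$
So the point lies on the two distinct facets $\mathrm{II}(i,R_d,M_d^-)$ and $\mathrm{II}(i,V_{d-1},M_d^-)$.

**5. $\mathrm{II}(i,R_d,R_k)$ with $k=d\pm1$.** Subtract the tight condition $(R_d)$ from $(M_d^\pm)$.

For $k=d-1$ this gives $u_k\ge1$, so $(R_k)$ is strict by (∗). For $k=d+1$ it gives $u_k+\lambda\ge1$. Since then $k\ge5$, we have $\beta_k\ge k+2$, so the left side of $(R_k)$ is at least $k+2>\theta-1$. Both cases contradict tightness of $(R_k)$.

This proves Theorem 1(ii). $\square$

Counting the list gives one facet with $i=2$ and five with $i=3$. For $h\ge2$ there are $3h^2+4h-9$ facets with $i=2h$, and $3h^2+8h-8$ with $i=2h+1$. The totals are therefore $6,17,37,67,110,\dots$, and in general $\Delta^3/4+O(\Delta^2)$.

## 6. Proof of Theorem 3

All implied constants depend only on $\Delta$. Let $\mathbf e_d$ denote the unit vectors. Put $\mathbf n'=\mathbf n+2\mathbf e_3$ and $\Phi=\sup_{x\in L_\Delta}x\cdot\mathbf n'$.

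**Lower bound.** A connected graph satisfies $\sum_d(d-2)n_d\ge-2$, so $n'_1\le\sum_{d\ge3}(d-2)n'_d$. Hence $\mathbf n'$ is a nonnegative combination of the vectors $\mathbf e_d$ for $d\ge2$ and $\mathbf e_d+(d-2)\mathbf e_1$ for $d\ge3$.

Up to positive scaling, these vectors are the normals of $\mathrm I(2,V_2)$, of $\mathrm I(d,R_d)$ for even $d\ge4$, of $\mathrm{II}(d,V_d,R_d)$ for odd $d$, and of $\mathrm{II}(d,V_d,V_1)$. So $\Phi$ is finite.

The same vectors span $\mathbb R^\Delta$, so $L_\Delta$ contains no line. Thus $\Phi$ is attained at one of the finitely many vertices of $L_\Delta$. Each vertex has its own constant $K$, and it follows that $\nu_{\min}(\mathbf n)\ge\Phi-O(1)$.

**Upper bound.** We may assume that $n=\sum_d n_d$ is large. Write the inequalities I and II as $\mathbf v_\ell\cdot x\le b_\ell$, as in (3). Linear programming duality gives numbers $c_\ell\ge0$ with
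$$\sum_\ell c_\ell\mathbf v_\ell=\mathbf n',\qquad\sum_\ell c_\ell b_\ell=\Phi.$$
For each $c_\ell\ge2$, take the graph from (3) with $N=\lfloor c_\ell\rfloor$. The disjoint union $G$ of these graphs has $O(1)$ components, degree counts $\mathbf n+O(1)$, and $\nu(G)\le\Phi$. We correct it in three steps.

*Step 1: the order.* Add or delete $O(1)$ vertices so that $G$ has order $n$. Assign target degrees with counts $\mathbf n$, agreeing with the actual degrees at all but $O(1)$ vertices. Delete all edges at the exceptional vertices. Now no degree exceeds its target, and the total deficit is even and $O(1)$.

*Step 2: the degrees.* While the deficit is positive, choose vertices $v,w$ with positive deficit, allowing $v=w$ if its deficit is at least two. The graph has at least $n/2-O(1)$ edges. So some edge $ab$ has neither end equal or adjacent to $v$ or $w$. Replace $ab$ by $va$ and $wb$. This reduces the deficit by two. After $O(1)$ repetitions the degree counts are exactly $\mathbf n$.

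*Step 3: connectedness.* The graph still has $O(1)$ components. It has at least $n-1$ edges and no isolated vertex. If it is disconnected, some component therefore contains a cycle. Take an edge $ab$ on that cycle and an edge $vw$ in another component, and replace them by $av$ and $bw$. This preserves degrees and merges the two components. Repeat until the graph is connected.

We have changed $O(1)$ edges in total, so the matching number has changed by $O(1)$. Hence $\nu_{\min}(\mathbf n)\le\Phi+O(1)$. $\square$

## References

1. T. Biedl, E. D. Demaine, C. A. Duncan, R. Fleischer and S. G. Kobourov, Tight bounds on maximal and maximum matchings, *Discrete Math.* 285 (2004), 7–15.
2. F. Bock and D. Rautenbach, On matching numbers of tree and bipartite degree sequences, *Discrete Math.* 342 (2019), 1687–1695.
3. R. Diestel, *Graph Theory*, 5th ed., Springer, 2017.
4. P. L. Erdős, S. R. Kharel, T. R. Mezei and Z. Toroczkai, New results on graph matching from degree preserving growth, arXiv:2204.07423.
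5. P. E. Haxell and A. D. Scott, On lower bounds for the matching number of subcubic graphs, *J. Graph Theory* 85 (2017), 336–348.
6. M. A. Henning and A. Yeo, Tight lower bounds on the size of a maximum matching in a regular graph, *Graphs Combin.* 23 (2007), 647–657.
7. M. A. Henning and A. Yeo, Tight lower bounds on the matching number in a graph with given maximum degree, *J. Graph Theory* 89 (2018), 115–149.
8. M. A. Henning and A. Yeo, Matching and edge-connectivity in graphs with given maximum degree, *Discrete Math.* 344 (2021), 112438.
9. S. O and D. B. West, Balloons, cut-edges, matchings, and total domination in regular graphs of odd degree, *J. Graph Theory* 64 (2010), 116–131.
10. S. O and D. B. West, Matching and edge-connectivity in regular graphs, *European J. Combin.* 32 (2011), 324–329.
11. M. E. Watkins, Connectivity of transitive graphs, *J. Combin. Theory* 8 (1970), 23–29.
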